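\documentclass[11pt,twoside]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\capa}{\operatorname{cap}_{s,p}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cc}{C_{\rm c}^\infty}

\begin{document}

\title{\bf\Large An Elementary Proof of the Sharp Fractional\\
Capacitary-Distance Hardy Inequality\footnotetext{2020 {\it Mathematics
Subject Classification}. Primary 26D10; Secondary 31C45, 46E35.
\endgraf
{\it Key words and phrases}. Hardy inequality, capacitary distance,
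dyadic tree, absorption argument, Glaeser inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
Let $d\in\mathbb N$, $p\in(1,\infty)$, and
$s\in(0,\min\{1+\frac1p,\frac dp\})$. For a point $x$ of an open set
$\Omega\subset\R^d$, let $d_{\alpha,s,p}(x)$ be the infimum of the radii
$r$ for which $\R^d\setminus\Omega$ carries a fraction $\alpha$ of the
$(s,p)$-capacity of $B(x,r)$. Chen, Frank, Xiao, Yang, Yuan, and Zhang
recently showed that
\[
\int_\Omega\frac{|u(x)|^p}{d_{\alpha,s,p}(x)^{sp}}\,dx
\le C\alpha^{-\frac p{p-1}}[u]_{s,p}^p,\qquad u\in\Cc(\Omega),
\]
and that neither the power of $\alpha$ nor the bound $s<1+\frac1p$ can be
improved. We give short, self-contained proofs of these three statements.
The inequality is obtained for all orders at once from an absorption
argument on the dyadic tree and a one-dimensional estimate. No
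differential equation, equilibrium measure, Fourier analysis, or corona
decomposition is used. The same argument gives a stronger inequality in
which the capacity density is integrated over all scales.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $d\in\mathbb N$, $p\in(1,\infty)$, $p':=\frac p{p-1}$, and let
$\Omega\subset\R^d$ be open with complement $F:=\R^d\setminus\Omega$.
The Hardy inequality
\[
\int_\Omega\frac{|u(x)|^p}{\dist(x,F)^p}\,dx\le C\int_\Omega|\nabla u(x)|^p\,dx,
\qquad u\in\Cc(\Omega),
\]
may fail when $F$ is too thin. By results of Ancona \cite{Ancona}, Lewis
\cite{Lewis}, and Wannebo \cite{Wannebo}, it holds when $F$ is uniformly
thick in the sense of capacity. For $p=2$, Maz'ya
\cite[Problem~8]{Mazya} proposed to drop all assumptions on $\Omega$ and
to use, in place of $\dist(x,F)$, the first scale at which $F$ has a
prescribed capacity density $\alpha$ around $x$.

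Chen, Xiao, Yang, Yuan, and Zhang \cite{CXYYZ} solved this problem by
means of killed Brownian motion. Hara \cite{Hara1,Hara2} used resolvents
and Harnack inequalities to prove a stronger first-order inequality for
every $p\in(1,\infty)$. Independently, Chen, Frank, Xiao, Yang, Yuan, and
Zhang \cite{CFXYYZ} settled the problem for energies of order $s$. Our
purpose is to give a much shorter proof of their main theorem.

Write $D^ku$ for the array of partial derivatives of $u$ of order $k$.
For $u\in\Cc(\R^d)$, put $[u]_{s,p}:=\|D^su\|_p$ if $s\in\mathbb N$. If
$s=m+\sigma$ with $m\in\{0,1,\ldots\}$ and $\sigma\in(0,1)$, put
\[
[u]_{s,p}^p:=\iint_{\R^d\times\R^d}
\frac{|D^mu(x)-D^mu(y)|^p}{|x-y|^{d+\sigma p}}\,dx\,dy.
\]
The capacity of a compact subset $K$ of an open set $U$ is
\[
\capa(K;U):=\inf\left\{[\varphi]_{s,p}^p:\ \varphi\in\Cc(U),\
\varphi\ge1\text{ near }K\right\},
\]
and $\capa(K):=\capa(K;\R^d)$. When $sp<d$, we have
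$\capa(\overline{B(x,r)})=\kappa r^{d-sp}$ with $\kappa=\kappa(d,s,p)>0$.
The \emph{capacitary distance} of $x\in\Omega$ is then
\[
d_{\alpha,s,p}(x):=\inf\left\{r>0:\
\capa\left(\overline{F\cap B(x,r)}\right)\ge\alpha\kappa r^{d-sp}\right\},
\]
where $\inf\varnothing:=\infty$. Denote by $\mathcal H_{d,s,p}(\alpha)$
the supremum of
$[u]_{s,p}^{-p}\int_\Omega|u|^pd_{\alpha,s,p}^{-sp}\,dx$ over all open
sets $\Omega\subset\R^d$ and all nonzero $u\in\Cc(\Omega)$. The theorem in
question is \cite[Theorem~1.1]{CFXYYZ}.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and $s\in(0,\min\{1+\frac1p,\frac dp\})$. There are
constants $C,c>0$ and $\alpha_*\in(0,1)$, depending only on $d$, $s$, and
$p$, with the following properties.
\begin{itemize}
\item[\rm(i)] Whenever $\Omega\subset\R^d$ is open, $\alpha\in(0,1]$, and
$u\in\Cc(\Omega)$,
\[
\int_\Omega\frac{|u(x)|^p}{d_{\alpha,s,p}(x)^{sp}}\,dx
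\le C\alpha^{-p'}[u]_{s,p}^p.
\]
\item[\rm(ii)] $\mathcal H_{d,s,p}(\alpha)\ge c\alpha^{-p'}$ for all
$\alpha\in(0,\alpha_*]$.
\end{itemize}
\end{theorem}

With a few more lines we also recover \cite[Theorem~1.2]{CFXYYZ}, which
says that the bound $s<1+\frac1p$ is needed.

\begin{theorem}\label{thm:range}
If $p\in(1,d-1)$ and $s\in[1+\frac1p,\frac dp)$, then one can find a
bounded open set $\Omega\subset\R^d$, a number $\alpha_0\in(0,1]$, and
functions $u_L\in\Cc(\Omega)$, $L\in\mathbb N$, such that $[u_L]_{s,p}$
stays bounded while
$\int_\Omega|u_L|^pd_{\alpha_0,s,p}^{-sp}\,dx\to\infty$ as $L\to\infty$.
\end{theorem}

Our proof of Theorem~\ref{thm:main}(i) gives more. Define the relative
capacity density
\[
\Theta(x,r):=r^{sp-d}\capa\left(F\cap\overline{B(x,r)};B(x,2r)\right).
\]

\begin{theorem}\label{thm:integrated}
Let $p\in(1,\infty)$ and $s\in(0,1+\frac1p)$. There is a constant
$C=C(d,s,p)$ such that, whenever $\Omega\subset\R^d$ is open and
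$u\in\Cc(\Omega)$,
\[
\int_\Omega|u(x)|^p\int_0^\infty\frac{\Theta(x,r)^{p'}}{r^{sp}}\,
\frac{dr}r\,dx\le C[u]_{s,p}^p.
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[\rm(i)] Up to an equivalent normalization of the capacity, the case
$s=1$ of Theorem~\ref{thm:integrated} is due to Hara
\cite[Theorem~2.1]{Hara2}. The case $s\ne1$ appears to be new.
\item[\rm(ii)] A distance built from relative capacity is also studied in
\cite[Theorems~1.3 and~1.4]{CFXYYZ}. Remark~\ref{rem:relative} gives the
bound $C\alpha^{-p'}$ for that distance when $s<1+\frac1p$. We do not
revisit the other assertions of those two theorems.
\item[\rm(iii)] The capacitary distance is known to be measurable, but we
never use this. Each integral containing it is estimated by a pointwise
comparison with a Borel function.
\end{itemize}
\end{remark}

Let us explain the proof and the origin of its ingredients. In
\cite{CFXYYZ}, Theorem~\ref{thm:main}(i) has two separate proofs. The one
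for $s=1$ rests on nonlinear resolvents, an obstacle problem, and Harnack
inequalities. The one for $s\ne1$ rests on Littlewood--Paley theory,
equilibrium measures on trees, and a corona decomposition of the cubes on
which $u$ looks like a linear function. We keep two ideas from the second
proof: we compare capacity with a tree capacity through bump functions,
and we treat the linear part of $u$ separately. The rest is replaced by
three observations.

First, the Hardy inequality on the tree follows directly from the
definition of tree capacity (Lemma~\ref{lem:tree}). We sum the defining
inequalities against a slowly growing weight and absorb the error. This is
the method of Wannebo \cite{Wannebo}, except that his small power of the
distance becomes a product of factors $1+\beta_Q$ over the ancestors of a
cube. A cube of capacity density $\theta_Q$ yields a gain
$\beta_Q\theta_Q$ at a cost $\beta_Q^p$. The choice
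$\beta_Q\sim\theta_Q^{1/(p-1)}$ therefore produces the sharp power $p'$.

Second, the tree inequality needs only one-sided bounds on increments. We
may thus apply it to the infimum over $Q$ of the modulus of a Taylor
polynomial of $u$, lowered by a suitable threshold. The errors are
controlled by Calder\'on's maximal function \cite{Calderon,DS}. The
threshold ensures that only the \emph{increments} of the local minima of
this function enter, and these telescope (Lemma~\ref{lem:poly}). This
step, which is in the spirit of Wolff's inequality \cite{HW}, works in the
same way for $s=1$ and for $s\ne1$.

Third, the linear part is controlled by the single estimate
$\||\nabla u|^s|u|^{1-s}\|_p\lesssim[u]_{s,p}$
(Lemma~\ref{lem:glaeser}). It belongs to the family of inequalities for
roots of functions due to Glaeser \cite{Glaeser}, Lions and Villani
\cite{LV}, and Ghisi and Gobbino \cite{GG}. We prove it with a Hardy
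inequality on the intervals where $u$ keeps its sign, a device of Bourdaud
and Meyer \cite{BM} (see also \cite{Li}). This is where $s<1+\frac1p$ is
needed.

The examples for Theorems~\ref{thm:main}(ii) and~\ref{thm:range} follow
the design of those in \cite{CFXYYZ}. We build them from dyadic cubes, so
that a single capacity estimate serves both.

Section~\ref{sec:upper} proves Theorem~\ref{thm:main}(i).
Sections~\ref{sec:alpha} and~\ref{sec:range} contain the examples, and
Section~\ref{sec:relative} deduces Theorem~\ref{thm:integrated}. Beyond
calculus and elementary inequalities, the only result we use is the
$L^p$ boundedness, for $p>1$, of the Hardy--Littlewood maximal operator
$\mathcal M$.

Finally, we fix some notation. Functions are real-valued, since real and
imaginary parts can be treated separately. The letters $Q$ and $R$ denote
half-open dyadic cubes $2^{-j}(k+[0,1)^d)$ with $j\in\mathbb Z$ and
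$k\in\mathbb Z^d$. Such a cube $Q$ has center $x_Q$, edge length
$\ell(Q)$, and parent $\widehat Q$. The closed concentric cube of edge
length $\lambda\ell(Q)$ is $\lambda Q$. We set
\[
Q^*:=17\sqrt d\,Q\quad\text{and}\quad w_Q:=\ell(Q)^{d-sp},
\]
so that $R^*\subset(\widehat R)^*$ and
$\sum_{\widehat R=Q}w_R=2^{sp}w_Q$. We write $\langle f\rangle_A$ for the
mean of $f$ over $A$, and $t_+:=\max\{t,0\}$. The constants implicit in
$\lesssim$ and $\sim$ depend only on $d$, $s$, and $p$.

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:upper}

Subsection~\ref{sub:tree} proves the tree inequality and compares the two
capacities. Subsection~\ref{sub:poly} contains the two estimates for $u$.
They are put together in Subsection~\ref{sub:end}.

\subsection{A Dyadic Hardy Inequality}\label{sub:tree}

Call a family $\{c_R\}_{R\subsetneq Q}$ of nonnegative numbers
\emph{admissible for $Q$} if only finitely many of them are nonzero and
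$\sum_{z\in R\subsetneq Q}c_R\ge1$ for every $z\in F\cap Q$. The
\emph{tree capacity density} of $F$ in $Q$ is
\[
\theta_Q:=\frac1{w_Q}\inf\Bigg\{\sum_{R\subsetneq Q}w_Rc_R^p:\
\{c_R\}\text{ is admissible for }Q\Bigg\}.
\]
Clearly $\theta_Q=0$ if $F\cap Q=\varnothing$. Taking $c_R=1$ on the
children of $Q$ shows that $\theta_Q\le2^{sp}$.

\begin{lemma}\label{lem:tree}
Let $s>0$, and let $f_R,a_R\ge0$ satisfy $f_{\widehat R}\le f_R+a_R$ for
every $R$. Suppose that, for some $\ell_0>0$, we have $f_R=0$ whenever $R$
meets $F$ and $\ell(R)\le\ell_0$. Then
\[
\sum_Q\theta_Q^{p'}w_Qf_Q^p\lesssim\sum_Rw_Ra_R^p.
\]
\end{lemma}

\begin{proof}
Fix a cube $Q_0$. The sum $S:=\sum_{Q\subset Q_0}\theta_Q^{p'}w_Qf_Q^p$
has finitely many nonzero terms. For $\varepsilon>0$ and $R\subset Q_0$,
put
\[
\beta_R:=\varepsilon\theta_R^{\frac1{p-1}},\qquad
M_R:=\prod_{R\subsetneq Q\subset Q_0}(1+\beta_Q),\qquad
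v_R:=M_R^{-\frac1p}f_R.
\]
For $R\subsetneq Q_0$ we have $M_R=(1+\beta_{\widehat R})M_{\widehat R}$,
and hence
\begin{equation}\label{eq:weight}
\sum_{R\subsetneq Q\subset Q_0}\beta_QM_Q=M_R-1
\quad\text{and}\quad
M_R^{\frac1p}(v_{\widehat R}-v_R)
=(1+\beta_{\widehat R})^{\frac1p}f_{\widehat R}-f_R
\le a_R+\beta_{\widehat R}f_{\widehat R}.
\end{equation}

Let $Q\subset Q_0$ satisfy $v_Q>0$. Set
$c_R:=(v_{\widehat R}-v_R)_+/v_Q$ if $R\subsetneq Q$ meets $F$, and
$c_R:=0$ otherwise. Since $v$ vanishes on all small cubes meeting $F$,
telescoping shows that this family is admissible for $Q$. Thus
\[
\theta_Qw_Qv_Q^p\le\sum_{R\subsetneq Q}w_R(v_{\widehat R}-v_R)_+^p,
\]
and this is trivially true if $v_Q=0$. Multiply by $\beta_QM_Q$, sum over
$Q\subset Q_0$, and use \eqref{eq:weight}. The result is
\[
\varepsilon S\le\sum_{R\subsetneq Q_0}w_RM_R(v_{\widehat R}-v_R)_+^p
\le2^{p-1}\sum_{R\subsetneq Q_0}w_Ra_R^p+2^{p-1+sp}\varepsilon^pS.
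\]
Choosing $\varepsilon$ with $2^{p-1+sp}\varepsilon^{p-1}=\frac12$, we
absorb the last term and get $S\lesssim\sum_{R\subset Q_0}w_Ra_R^p$. Now
sum over all $Q_0$ of edge length $2^n$ and let $n\to\infty$.
\end{proof}

To compare $\theta_Q$ with $\Theta$, we need the following standard bound.

\begin{lemma}\label{lem:sum}
Let $s=m+\sigma$ with $m\in\{0,1,\ldots\}$ and $\sigma\in(0,1)$. Let
$v=\sum_jv_j$ be a finite sum of functions in $\Cc(\R^d)$ such that
$\|D^kv_j\|_p\le2^{j(k-s)}\varepsilon_j$ for $k\in\{m,m+1\}$. Then
$[v]_{s,p}^p\lesssim\sum_j\varepsilon_j^p$.
\end{lemma}

\begin{proof}
We have
$\|D^mv_j(\cdot+h)-D^mv_j\|_p\lesssim
2^{-j\sigma}\min\{1,2^j|h|\}\varepsilon_j$. So, if
$2^{-i}\le|h|<2^{1-i}$, then
\[
|h|^{-\sigma}\|D^mv(\cdot+h)-D^mv\|_p
\lesssim\sum_j2^{-\min\{\sigma,1-\sigma\}|i-j|}\varepsilon_j.
\]
Integrate the $p$-th power against $|h|^{-d}\,dh$ and apply Young's
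inequality on $\ell^p(\mathbb Z)$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $s\in(0,2)$, $x\in\R^d$, and $r>0$. Let $\ell$ be the power of $2$
with $4\sqrt d\,\ell\le r<8\sqrt d\,\ell$. Then
\[
\frac{\Theta(x,r)^{p'}}{r^{sp}}\lesssim
\sum_{\ell(Q)=\ell,\ x\in Q^*}\frac{\theta_Q^{p'}}{\ell(Q)^{sp}}.
\]
\end{lemma}

\begin{proof}
Let $\mathscr N$ be the set of cubes of edge length $\ell$ that meet
$\overline{B(x,r)}$. There are boundedly many of them, and each satisfies
$x\in Q^*$, $2Q\subset B(x,2r)$, and $w_Q\sim r^{d-sp}$. Choose an
admissible family for each $Q\in\mathscr N$ and regard these together as
one family $\{c_R\}$. It suffices to prove that
$K:=F\cap\overline{B(x,r)}$ satisfies
\begin{equation}\label{eq:test}
\capa(K;B(x,2r))\lesssim\sum_Rw_Rc_R^p,
\end{equation}
because taking the infimum then gives
$\Theta(x,r)\lesssim\sum_{Q\in\mathscr N}\theta_Q$.

Fix a smooth $\psi$ with
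$\mathbf1_{[-1,1]^d}\le\psi\le\mathbf1_{[-\frac32,\frac32]^d}$, and put
$\psi_R:=\psi((\cdot-x_R)/\ell(R))$. Then $\psi_R=1$ on $2R$ and
$\supp\psi_R\subset3R\subset2\widehat R$. Consequently, for each $z\in K$,
the function $\varphi_z:=\sum_{R\ni z}c_R\psi_R$ is supported in $B(x,2r)$
and is at least $1$ near $z$.

If $s\ne1$, take $v:=\sum_Rc_R\psi_R$, which dominates every $\varphi_z$.
Since the cubes $3R$ of a given size have bounded overlap,
Lemma~\ref{lem:sum} applies with $v_j:=\sum_{\ell(R)=2^{-j}}c_R\psi_R$ and
$\varepsilon_j^p\sim\sum_{\ell(R)=2^{-j}}w_Rc_R^p$. This gives
\eqref{eq:test}.

If $s=1$, take $v:=\max_{z\in K}\varphi_z$, a maximum of finitely many
different functions (we may assume $K\ne\varnothing$). The sets
$3R\setminus2R$ with $R\ni z$ are pairwise disjoint, so
\[
|\nabla\varphi_z|^p\lesssim\sum_Rc_R^p\,\ell(R)^{-p}\mathbf1_{3R}.
\]
The right-hand side does not depend on $z$, so the Lipschitz function $v$
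obeys the same bound almost everywhere. Integrating this bound and
mollifying $v$, we obtain \eqref{eq:test}.
\end{proof}

\subsection{Two Polynomial Estimates}\label{sub:poly}

Given $s>0$, let $m$ be the integer with $m<s\le m+1$, and put
$\sigma:=s-m\in(0,1]$. Let $T_x$ be the Taylor polynomial of $u$ at $x$ of
degree $m$. For Theorem~\ref{thm:main} only $m\in\{0,1\}$ occurs.

\begin{lemma}\label{lem:poly}
Let $s>0$ and $u\in\Cc(\R^d)$. There are a bounded Borel function $g\ge0$,
polynomials $P_Q$ of degree at most $m$, and numbers $\lambda_Q,a_Q\ge0$
such that $P_Q=0$ if $Q^*\cap\supp u=\varnothing$, and
\begin{gather}
\|g\|_p^p+\sum_Rw_Ra_R^p\lesssim[u]_{s,p}^p,\label{eq:energy}\\
\max_{Q^*}|T_x-P_Q|+\lambda_Q\lesssim\ell(Q)^sg(x)
\quad\text{for all $Q$ and all }x\in Q^*,\label{eq:close}\\
\sup_R|P_R-P_{\widehat R}|\le\lambda_{\widehat R}-\lambda_R+a_R
\quad\text{for all }R.\label{eq:step}
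\end{gather}
\end{lemma}

\begin{proof}
Define
\[
g(x):=\sup_{r>0}r^{-s}\langle|u-T_x|\rangle_{B(x,r)}.
\]
This function is bounded because $m<s\le m+1$. It is lower semicontinuous,
being a supremum of continuous functions. Taylor's formula with integral
remainder gives
\[
g(x)\lesssim\sup_{\rho>0}\rho^{-\sigma}
\langle|D^mu-D^mu(x)|\rangle_{B(x,\rho)}.
\]
If $\sigma<1$, H\"older's inequality bounds the right-hand side by a
multiple of
\[
\left(\int_{\R^d}\frac{|D^mu(y)-D^mu(x)|^p}{|y-x|^{d+\sigma p}}\,dy\right)^{\frac1p}.
\]
If $\sigma=1$, integration along segments bounds it by a multiple of
$\mathcal M(|D^{m+1}u|)(x)$. In both cases $\|g\|_p\lesssim[u]_{s,p}$.

Let $g$ attain its minimum $b_Q$ over $Q^*$ at the point $\xi_Q$, and put
$P_Q:=T_{\xi_Q}$. This is zero if $Q^*$ misses $\supp u$. For $x\in Q^*$
we have $\langle|u-T_x|\rangle_{Q^*}\lesssim\ell(Q)^sg(x)$. We use this at
$x$ and at $\xi_Q$, where $g(\xi_Q)\le g(x)$. Since all norms on
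polynomials of degree at most $m$ are equivalent, there is a constant
$C_0=C_0(d,s)$ with
\begin{equation}\label{eq:taylor}
\max_{Q^*}|T_x-P_Q|\le C_0\ell(Q)^sg(x),\qquad x\in Q^*.
\end{equation}

Note that $b_{\widehat R}\le b_R$. With $A:=C_0/(1-2^{-s})$, set
\[
\lambda_R:=A\ell(R)^sb_R\quad\text{and}\quad
a_R:=A\ell(\widehat R)^s(b_R-b_{\widehat R}).
\]
Then \eqref{eq:close} follows from \eqref{eq:taylor}. Moreover,
$\lambda_{\widehat R}-\lambda_R+a_R=C_0\ell(\widehat R)^sb_R$, so
\eqref{eq:step} is \eqref{eq:taylor} with $Q=\widehat R$ and $x=\xi_R$.
Finally, since $b_R\le g$ on $R$, telescoping gives
\[
\sum_Rw_Ra_R^p\sim\sum_R|R|(b_R-b_{\widehat R})^p
\le\int_{\R^d}\sum_{R\ni z}\left(b_R^p-b_{\widehat R}^p\right)dz\le\|g\|_p^p.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glaeser}
Let $s\in(1,1+\frac1p)$ and $u\in\Cc(\R^d)$. Put
$\Gamma:=|\nabla u|^s|u|^{1-s}$ where $u\ne0$, and $\Gamma:=0$ elsewhere.
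Then $\|\Gamma\|_p\lesssim[u]_{s,p}$.
\end{lemma}

\begin{proof}
Here $\sigma=s-1$ satisfies $\sigma p<1$. Suppose first that $d=1$, and
let
\[
\gamma(x):=\left(\int_\R\frac{|u'(y)-u'(x)|^p}{|y-x|^{1+\sigma p}}\,dy\right)^{\frac1p},
\]
so that $\|\gamma\|_p=[u]_{s,p}$. By H\"older's inequality,
\begin{equation}\label{eq:line}
|u(y)-u(x)-(y-x)u'(x)|\le|y-x|^s\gamma(x).
\end{equation}
It is enough to show that $\int_a^b\Gamma^p\lesssim\int_a^b\gamma^p$ for
each component $(a,b)$ of $\{u\ne0\}$. Each component is bounded, and
$u(a)=u(b)=0$. We may assume that $u>0$ on $(a,b)$. By reflection, we need
only integrate $\Gamma^p$ over the points where $u'>0$.

At such a point $x$, put $t:=2u(x)/u'(x)$, so that
$\Gamma(x)=2^su(x)/t^s$. If $t\le x-a$, then \eqref{eq:line} gives
$0\le u(x-t)\le-u(x)+t^s\gamma(x)$. Hence, whether or not $t\le x-a$,
\begin{equation}\label{eq:glaeser}
\Gamma(x)\le2^s\max\left\{\gamma(x),\frac{u(x)}{(x-a)^s}\right\}.
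\end{equation}
The function $H(x):=u(x)/(x-a)$ is smooth on $[a,b]$ and vanishes at $b$.
By \eqref{eq:line} with $y=a$, it satisfies
$|H'(x)|\le(x-a)^{s-2}\gamma(x)$. Since $\sigma p<1$, the integral
\[
I:=\int_a^b\frac{u^p}{(x-a)^{sp}}\,dx=\int_a^b\frac{H^p}{(x-a)^{\sigma p}}\,dx
\]
is finite, and we can integrate by parts with no boundary terms:
\[
(1-\sigma p)I=-p\int_a^bH^{p-1}H'(x-a)^{1-\sigma p}\,dx
\le p\int_a^b\left(\frac H{(x-a)^\sigma}\right)^{p-1}\gamma\,dx
\le pI^{\frac1{p'}}\|\gamma\|_{L^p(a,b)}.
\]
Thus $I\lesssim\int_a^b\gamma^p$. Together with \eqref{eq:glaeser}, this
settles the case $d=1$.

For $d\ge2$, apply this case on all lines parallel to a unit vector
$\omega$. We get
\[
\int_{\{u\ne0\}}|\omega\cdot\nabla u|^{sp}|u|^{p-sp}\,dx
\lesssim\int_{\R^d}\int_\R
\frac{|\nabla u(x+t\omega)-\nabla u(x)|^p}{|t|^{1+\sigma p}}\,dt\,dx.
\]
After integration over the unit sphere, the left-hand side becomes a
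positive multiple of $\|\Gamma\|_p^p$ and the right-hand side becomes
$2[u]_{s,p}^p$.
\end{proof}

\subsection{Completion of the Proof}\label{sub:end}

Consider the Borel weight
\[
W(x):=\sum_{Q:\,x\in Q^*}\frac{\theta_Q^{p'}}{\ell(Q)^{sp}}.
\]

\begin{proposition}\label{prop:W}
If $s\in(0,1+\frac1p)$ and $u\in\Cc(\Omega)$, then
$\int_\Omega|u|^pW\,dx\lesssim[u]_{s,p}^p$.
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:poly}, put
\[
f_Q:=\Big(\inf_Q|P_Q|-\lambda_Q\Big)_+.
\]
Since $R\subset\widehat R$, \eqref{eq:step} gives
$f_{\widehat R}\le f_R+a_R$. Since $\supp u$ has positive distance from
$F$, we have $P_R=0$, and so $f_R=0$, for all sufficiently small cubes $R$
meeting $F$. By Lemma~\ref{lem:tree} and \eqref{eq:energy},
\begin{equation}\label{eq:f}
\sum_Q\theta_Q^{p'}w_Qf_Q^p\lesssim[u]_{s,p}^p.
\end{equation}

Let $x\in Q^*$ satisfy $u(x)\ne0$, and write $\ell:=\ell(Q)$. The
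polynomial $T_x$ is affine and $T_x(x)=u(x)$, so \eqref{eq:close} yields
\[
|u(x)|\le\inf_Q|T_x|+C\ell|\nabla T_x|
\le f_Q+C\ell^sg(x)+C\ell|\nabla T_x|.
\]
If $s\le1$, the last term vanishes, and we set $\Gamma:=0$. If $s>1$, it
equals $C|u(x)|^{1-\frac1s}(\ell^s\Gamma(x))^{\frac1s}$, which is at most
$\frac12|u(x)|+C'\ell^s\Gamma(x)$ by Young's inequality. In both cases,
\[
|u(x)|\le2f_Q+\ell(Q)^sG(x),
\]
where $G$ is a constant multiple of $g+\Gamma$. By \eqref{eq:energy} and
Lemma~\ref{lem:glaeser}, $\|G\|_p\lesssim[u]_{s,p}$.

Keeping $x$ fixed, we split the sum $|u(x)|^pW(x)$ in two. For each size,
boundedly many cubes satisfy $x\in Q^*$, and $\theta_Q\le2^{sp}$. Hence
the cubes with $2\ell(Q)^sG(x)\ge|u(x)|$ contribute a geometric series of
size $\lesssim G(x)^p$. For the remaining cubes, $|u(x)|\le4f_Q$.
Therefore
\[
|u(x)|^pW(x)\lesssim G(x)^p
+\sum_Q\theta_Q^{p'}\frac{f_Q^p}{\ell(Q)^{sp}}\mathbf1_{Q^*}(x).
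\]
Integrating and using $|Q^*|\ell(Q)^{-sp}\sim w_Q$ and \eqref{eq:f}, we
obtain the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $\capa(\overline{F\cap B(x,r)})\ge\alpha\kappa r^{d-sp}$, then
$\Theta(x,r)\ge\alpha\kappa$ by monotonicity, and Lemma~\ref{lem:compare}
gives $\alpha^{p'}r^{-sp}\lesssim W(x)$. Thus
$d_{\alpha,s,p}^{-sp}\lesssim\alpha^{-p'}W$ on $\Omega$, and
Proposition~\ref{prop:W} finishes the proof.
\end{proof}

\section{Sharpness of the Power of \texorpdfstring{$\alpha$}{alpha}}\label{sec:alpha}

In this section and the next, $sp<d$. We use dyadic Cantor sets that
depend on an integer $n\in\{d-1,d\}$ and a number $q\in[d-sp,n]$. Both
parameters will be chosen in terms of $d$, $s$, and $p$.

Let $\mathscr E_0:=\{[0,1)^d\}$. A cube $y+2^{1-j}[0,1)^d$ of
$\mathscr E_{j-1}$ has the children $y+2^{-j}(e+[0,1)^d)$ with
$e\in\{0,1\}^d$. If $\lfloor jq/n\rfloor>\lfloor(j-1)q/n\rfloor$, we put
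in $\mathscr E_j$ the $2^n$ children with $e_i=0$ for all $i>n$.
Otherwise we keep only the child with $e=0$. For $k\ge j$, each cube of
$\mathscr E_j$ then contains exactly
\[
2^{n(\lfloor kq/n\rfloor-\lfloor jq/n\rfloor)}\sim2^{(k-j)q}
\]
cubes of $\mathscr E_k$. Let $E_j$ be the union of the closures of the
cubes of $\mathscr E_j$, and let
$U_j:=\{x:\dist(x,E_j)\le3\cdot2^{-j}\}$. Both sequences of sets
decrease. Mollifying the characteristic function of the
$2^{1-j}$-neighborhood of $E_j$ at scale $2^{-j}$, we obtain
$\eta_j\in\Cc(\R^d)$ such that
\begin{equation}\label{eq:cutoff}
\eta_j=1\text{ near }E_j,\qquad
|D^k\eta_j|\le C_k2^{jk}\mathbf1_{U_j}\ \ (k\ge0),\qquad
|E_j|\sim|U_j|\sim2^{j(q-d)}.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $0\le j\le L$, $Q\in\mathscr E_j$, and
$\tau:=\frac{q-d+sp}{p-1}\ge0$. If $\varphi\in\Cc(\R^d)$ satisfies
$\varphi\ge1$ on $E_L\cap\overline Q$, then
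\[
[\varphi]_{s,p}^p\gtrsim\ell(Q)^{d-sp}\Bigg(\sum_{i=0}^{L-j}2^{-i\tau}\Bigg)^{1-p}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:poly} to $\varphi$, and fix $z\in\R^d$. For
$R\ni z$, put $t_R:=|P_R(z)|+\lambda_R$. By \eqref{eq:step},
$t_R\le t_{\widehat R}+a_R$. By \eqref{eq:close},
$t_R\to|\varphi(z)|$ as $\ell(R)\to0$. Averaging \eqref{eq:close} over
$x\in R$ and using $T_x(x)=\varphi(x)$, we also get
\[
t_R\lesssim\langle|P_R|\rangle_R+\lambda_R
\lesssim\langle|\varphi|\rangle_R+\ell(R)^{s-\frac dp}\|g\|_p\to0
\quad\text{as }\ell(R)\to\infty.
\]
Hence $|\varphi(z)|\le\sum_{R\ni z}a_R$.

Let $\mu$ be normalized Lebesgue measure on the union of the cubes of
$\mathscr E_L$ contained in $Q$. Put
$\gamma_k:=\max_{\ell(R)=2^{-k}}\mu(R)/w_R$. By H\"older's inequality and
\eqref{eq:energy},
\[
1\le\sum_Ra_R\mu(R)
\lesssim[\varphi]_{s,p}
\Bigg(\sum_R\mu(R)\left(\frac{\mu(R)}{w_R}\right)^{\frac1{p-1}}\Bigg)^{\frac1{p'}}
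\le[\varphi]_{s,p}\Bigg(\sum_{k\in\mathbb Z}\gamma_k^{\frac1{p-1}}\Bigg)^{\frac1{p'}}.
\]
For $j\le k\le L$, counting cubes gives
$\gamma_k\sim w_Q^{-1}2^{-(k-j)(q-d+sp)}$. Outside this range $\gamma_k$
decays geometrically: $\gamma_k=2^{-(j-k)(d-sp)}\gamma_j$ for $k\le j$,
and $\gamma_k=2^{-(k-L)sp}\gamma_L$ for $k\ge L$. So the last sum is
comparable to $w_Q^{-1/(p-1)}\sum_{i=0}^{L-j}2^{-i\tau}$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $n:=d$ and $q:=d-sp$, so that $\tau=0$. For $N\in\mathbb N$, let
\[
\Omega:=\R^d\setminus E_{4N}\quad\text{and}\quad
u:=\frac1N\sum_{j=1}^N(\eta_j-\eta_{3N+j}).
\]
By \eqref{eq:cutoff}, $u\in\Cc(\Omega)$ and $u=1$ on
$E_N\setminus U_{3N}$. Also,
\begin{equation}\label{eq:small}
[u]_{s,p}^p\lesssim N^{1-p}.
\end{equation}
For $s\ne1$, this follows from Lemma~\ref{lem:sum}, because
$\|D^k\eta_j\|_p\lesssim2^{j(k-s)}$ for $k\le2$. For $s=1$, we use that a
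finite geometric sum is comparable to its largest term. This gives
$|\nabla u|^p\lesssim N^{-p}\sum_{j=1}^{4N}2^{jp}\mathbf1_{U_j}$, and
$|U_j|\sim2^{-jp}$.

Let $j\le4N$ and $x\in\Omega\cap E_j$. Then $x\in\overline Q$ for some
$Q\in\mathscr E_j$, and $\overline Q\subset B(x,2\sqrt d\,2^{-j})$. By
Lemma~\ref{lem:lower},
$\capa(E_{4N}\cap\overline Q)\gtrsim N^{1-p}2^{-j(d-sp)}$. So there is
$c_0=c_0(d,s,p)\in(0,1)$ such that
$d_{\alpha,s,p}(x)\le2\sqrt d\,2^{-j}$ whenever $\alpha\le c_0N^{1-p}$.
For such $\alpha$, summing a geometric series once more, we find that
$d_{\alpha,s,p}^{-sp}\gtrsim\sum_{j=N}^{2N}2^{jsp}\mathbf1_{E_j}$ on
$\Omega$. Consequently,
\begin{equation}\label{eq:large}
\int_\Omega\frac{|u|^p}{d_{\alpha,s,p}^{sp}}\,dx
\gtrsim\sum_{j=N}^{2N}2^{jsp}|E_j\setminus U_{3N}|\gtrsim N
\end{equation}
for $N\ge N_0(d,s,p)$, since $|E_j|\sim2^{-jsp}$ and
$|U_{3N}|\sim2^{-3Nsp}$.

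Given $\alpha\le\alpha_*:=c_0N_0^{1-p}$, choose
$N:=\lfloor(c_0/\alpha)^{1/(p-1)}\rfloor\ge N_0$. Then \eqref{eq:small}
and \eqref{eq:large} give
$\mathcal H_{d,s,p}(\alpha)\gtrsim N^p\sim\alpha^{-p'}$.
\end{proof}

\section{Optimality of the Bound \texorpdfstring{$s<1+\frac1p$}{s<1+1/p}}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
In the construction of Section~\ref{sec:alpha}, take $n:=d-1$ and
$q:=d-sp+p$. The assumption $s\ge1+\frac1p$ says exactly that $q\le n$,
and now $\tau=p'>0$. Every cube of $\mathscr E_j$ has $x_d$-range
$[0,2^{-j})$. Let $E:=\bigcap_jE_j=\bigcap_jU_j$, which is a null set.
Choose an open ball $B\supset U_0$ and $\chi\in\Cc(B)$ with $\chi=1$ on
$U_0$. Put
\[
\Omega:=B\setminus E\quad\text{and}\quad
u_L:=x_d(\chi-\eta_L)\in\Cc(\Omega).
\]
Since $|x_d|\lesssim2^{-L}$ on $U_L$, \eqref{eq:cutoff} gives
\[
\|D^k(x_d\eta_L)\|_p\lesssim2^{L(k-1)}|U_L|^{\frac1p}\sim2^{L(k-s)},
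\qquad0\le k\le s+1.
\]
Hence $[u_L]_{s,p}$ is bounded, by the definition if $s\in\mathbb N$ and
by Lemma~\ref{lem:sum} otherwise.

Let $Q\in\mathscr E_j$. By compactness, a function that is at least $1$
near $E\cap\overline Q$ is at least $1$ on $E_L\cap\overline Q$ for large
$L$. Since $\tau>0$, Lemma~\ref{lem:lower} gives
$\capa(E\cap\overline Q)\gtrsim\ell(Q)^{d-sp}$. As in the preceding proof,
there is then $\alpha_0\in(0,1]$ such that
$d_{\alpha_0,s,p}\le2\sqrt d\,2^{-j}$ on $\Omega\cap E_j$ for all $j$.
Since $u_L=x_d$ on $E_0\setminus U_L$, we obtain, for every
$J\in\mathbb N$,
\[
\liminf_{L\to\infty}\int_\Omega\frac{|u_L|^p}{d_{\alpha_0,s,p}^{sp}}\,dx
\gtrsim\sum_{j=1}^J2^{jsp}\int_{E_j}x_d^p\,dx
\sim\sum_{j=1}^J2^{j(sp-p+q-d)}=J.
\]
Letting $J\to\infty$ proves the theorem.
\end{proof}

\section{Relative Capacities}\label{sec:relative}

Neither Lemma~\ref{lem:compare} nor Proposition~\ref{prop:W} assumes that
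$sp<d$.

\begin{proof}[Proof of Theorem~\ref{thm:integrated}]
A test function for the capacity in $\Theta(x,r)$ remains one for all
nearby $(x',r')$. So $\Theta$ is upper semicontinuous, and hence Borel.
Integrate the estimate of Lemma~\ref{lem:compare} against $\frac{dr}r$
over $[4\sqrt d\,\ell,8\sqrt d\,\ell)$ and sum over all powers $\ell$ of
$2$. This gives
\[
\int_0^\infty\frac{\Theta(x,r)^{p'}}{r^{sp}}\,\frac{dr}r\lesssim W(x),
\]
and Proposition~\ref{prop:W} applies.
\end{proof}

\begin{remark}\label{rem:relative}
The relative distance $\widetilde d_{\alpha,s,p}(x)$ of \cite{CFXYYZ} is
the infimum of the radii $r$ with
\[
\capa\left(\overline{F\cap B(x,r)};B(x,2r)\right)
\ge\alpha\capa\left(\overline{B(x,r)};B(x,2r)\right).
\]
By scaling, any such $r$ satisfies $\Theta(x,r)\gtrsim\alpha$.
Lemma~\ref{lem:compare} then gives
$\widetilde d_{\alpha,s,p}^{-sp}\lesssim\alpha^{-p'}W$. So the inequality
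of Theorem~\ref{thm:main}(i) holds for $\widetilde d_{\alpha,s,p}$ and
every $s\in(0,1+\frac1p)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ancona}
A. Ancona, On strong barriers and an inequality of Hardy for domains in
$\R^n$, J. London Math. Soc. (2) 34 (1986), 274--290.

\bibitem{BM}
G. Bourdaud and Y. Meyer, Fonctions qui op\`erent sur les espaces de
Sobolev, J. Funct. Anal. 97 (1991), 351--360.

\bibitem{Calderon}
A. P. Calder\'on, Estimates for singular integral operators in terms of
maximal functions, Studia Math. 44 (1972), 563--582.

\bibitem{CFXYYZ}
Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Sharp
fractional capacitary-distance Hardy inequalities, arXiv:2611.22706
(2026).

\bibitem{CXYYZ}
Y. Chen, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Capacitary trapping and
Brownian escape: a sharp Hardy principle for absorbing media,
arXiv:2608.26663 (2026).

\bibitem{DS}
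R. A. DeVore and R. C. Sharpley, Maximal functions measuring smoothness,
Mem. Amer. Math. Soc. 47 (1984), no. 293.

\bibitem{GG}
M. Ghisi and M. Gobbino, Higher order Glaeser inequalities and optimal
regularity of roots of real functions, arXiv:1107.2694 (2011).

\bibitem{Glaeser}
G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, Ann. Inst.
Fourier (Grenoble) 13 (1963), 203--210.

\bibitem{Hara1}
T. Hara, Boundary Harnack principle for abstract supersolutions on uniform
domains, arXiv:2611.01586 (2026).

\bibitem{Hara2}
T. Hara, Capacitary Hardy inequalities, Dirichlet boundary conditions, and
the limit as $p\downarrow1$, arXiv:2611.20397 (2026).

\bibitem{HW}
L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory,
Ann. Inst. Fourier (Grenoble) 33 (1983), 161--187.

\bibitem{Lewis}
J. L. Lewis, Uniformly fat sets, Trans. Amer. Math. Soc. 308 (1988),
177--196.

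\bibitem{Li}
D. Li, On fractional smoothness of modulus of functions, arXiv:2106.06798
(2021).

\bibitem{LV}
P.-L. Lions and C. Villani, R\'egularit\'e optimale de racines carr\'ees,
C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 1537--1541.

\bibitem{Mazya}
V. Maz'ya, Seventy five (thousand) unsolved problems in analysis and
partial differential equations, Integral Equations Operator Theory 90
(2018), Paper No. 25.

\bibitem{Wannebo}
A. Wannebo, Hardy inequalities, Proc. Amer. Math. Soc. 109 (1990), 85--95.

\end{thebibliography}

\end{document}
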